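\documentclass[aps,pra,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\z}{\hat z}
\newcommand{\by}{\bar y}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Pilot-Wave Scattering in Three Dimensions:\\
The Critical Surface and the Deflection Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a long wave packet meets a one-dimensional barrier, a single
critical trajectory separates the pilot-wave particles that are
transmitted from those that are reflected. We solve the corresponding
problem for a localized target in three dimensions, where trajectories
have no natural order. The potential is any smooth function of compact
support. The packet is wide, and is either Gaussian or has a smooth
convex edge. We follow the exact dynamics while the packet travels any
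fixed multiple of its own size. Apart from an event that is negligible
even in comparison with the probability of scattering, we prove that a
particle is scattered if and only if it starts in an explicit thin layer
at the rim of the packet. It travels with the packet until an explicit
time, then turns and moves radially away from the target, which it never
comes near. For a spherical Gaussian of width $L$ and wave number $k_0$,
the particles scattered through the angle $\theta$ have, to leading
order, the impact parameter $L\sqrt{2\ln(k_0L)}\,\cos(\theta/2)$. This
is the classical hard-sphere law, and it holds whatever the potential.
\end{abstract}

\maketitle

\section{Introduction}

In the pilot-wave theory of de Broglie and Bohm \cite{bohm}, an electron
consists of a wave and a point particle steered by that wave. Without
spin, the two obey
\begin{equation}
i\hbar\frac{\partial\Psi}{\partial t}
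 =-\frac{\hbar^2}{2m}\Delta\Psi+V\Psi ,
\qquad
\frac{dX}{dt}=\frac{\hbar}{m}\,\mathrm{Im}\frac{\nabla\Psi}{\Psi}(X,t).
\label{laws}
\end{equation}
The initial position is random, with density $\rho=|\Psi|^2$ \cite{dgz}.
Suppose that $V$ is smooth with compact support and that the initial
wave is a Schwartz function. Then almost every trajectory exists for all
time without meeting a node, and $X(t)$ has density $\rho(\cdot,t)$ at
every time \cite{existence}. This property, equivariance, gives
\begin{equation}
\EE\int\Theta(X(t),t)\,dt=\iint\Theta\,\rho\;dx\,dt
\label{equiv}
\end{equation}
for every nonnegative function $\Theta$.

Since the motion is deterministic, one can ask which initial positions
lead to which outcomes of a scattering experiment. Norsen \cite{norsen}
gave a transparent answer for a step and a rectangular barrier in one
dimension. He replaced the stationary state by a long, flat ``plane-wave
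packet'' and averaged the velocity over the fringes where the incident
and reflected waves overlap. The trajectories become broken lines, and a
critical one among them cuts the packet into a transmitted front part
and a reflected rear part of just the right sizes. On the line such a
division is forced, because trajectories cannot cross and so the
probability lying ahead of each one is conserved \cite{quantile}.
One-dimensional trajectories of wide packets continue to be studied, for
instance in the evanescent regime \cite{beck}.

In three dimensions there is no such ordering. The rigorous theory
establishes that trajectories become asymptotically straight \cite{rdm}
and that their statistics give the usual cross section \cite{dgmz}, but
it does not say which particle goes where. The closest work on that
question is by Delis, Efthymiopoulos and Contopoulos \cite{dec,edc}, who
studied diffraction by a thin target numerically and through a model
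wave function built on the Born approximation. They found that the
deflected particles start at distances from the axis comparable to the
beam width, and that they pass from forward to radial motion near a
``separator,'' the vortex-lined surface on which the incident and
scattered amplitudes are equal. That qualitative picture is due to them.

Our aim is to determine the critical surface and the map from initial
position to outgoing trajectory, with proofs, for the exact solutions of
Equation \eqref{laws}. To our knowledge neither has been obtained
before. The main difficulty is that scattering is rare. For a packet of
size $L$ its probability is of order $(k_0L)^{-2}$, so a statement that
holds merely with probability tending to one says nothing about it. We
control the exceptional trajectories to a smaller order than this. In
place of the one-dimensional ordering we use an approximate conservation
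law for the probability lying between the particle and the rim of the
packet. This law remains valid among the vortices. It also shows that
the scattered particles start much deeper in the packet, as measured by
the density, than the separator ever reaches.

Section II describes the wave and bounds the error in that description.
Section III states and proves the main theorem on the trajectories.
Section IV evaluates the result for Gaussian packets, where the
potential drops out of the deflection law. Section V discusses what the
results mean and where they stop.

\section{Schr\"odinger Wave Scattering at a Localized Target}

Let the incident wave vector be $k_0\z$, and take units with
$\hbar=m=k_0=1$. The potential $V(\xi)$ is real, smooth and compactly
supported. It need not be weak or symmetric, and it may have bound
states. The Lippmann--Schwinger equation has a bounded solution
$\phi=e^{i\xi_3}+\chi$ \cite{ikebe}, which is smooth and satisfies
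\begin{equation}
\left(-\tfrac12\Delta+V-\tfrac12\right)\phi=0,\qquad
\chi(\xi)=-\frac1{2\pi}\int\frac{e^{i|\xi-\xi'|}}{|\xi-\xi'|}
 V(\xi')\phi(\xi')\,d\xi' .
\end{equation}
Expanding the kernel at large $|\xi|$, with $\omega=\xi/|\xi|$, gives
\begin{equation}
\chi=f(\omega)\frac{e^{i|\xi|}}{|\xi|}+O(|\xi|^{-2}),\qquad
-i\nabla\chi=\omega f(\omega)\frac{e^{i|\xi|}}{|\xi|}+O(|\xi|^{-2}).
\label{far}
\end{equation}
The scattering amplitude $f$ is analytic on the sphere, and we assume
that it is not identically zero.

The stationary state has the same defect here as in one dimension. Its
velocity field is $\z+O(1/|\xi|)$, so no particle can leave in any
direction but the forward one. A finite packet is indispensable
\cite{bv}.

Let the packet have size $L=1/\eps$, and from now on measure lengths and
times in units of $L$. With $V_\eps(x)=V(x/\eps)$, Equation \eqref{laws}
becomes $i\eps\partial_t\psi=-\frac12\eps^2\Delta\psi+V_\eps\psi$ and
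$\dot X=\eps\,\mathrm{Im}(\nabla\psi/\psi)$. We use the notation
\begin{equation}
y=x-t\z,\qquad r=|x|,\qquad \omega=x/r,\qquad q=\omega-\z,\qquad s=r-t .
\end{equation}
Thus $y$ is position in the frame of the packet, and $q$ is the momentum
transfer. We write $y_\perp$ for the part of $y$ orthogonal to $\z$. Two
identities will recur:
\begin{equation}
y=s\z+rq,\qquad q\cdot\z=-\tfrac12|q|^2 .
\label{geom}
\end{equation}
Put $\psi=e^{i(z-t/2)/\eps}u$ and $D=-i\eps\nabla$. The particle's
position $Y=X-t\z$ in the packet frame then obeys
\begin{equation}
\dot Y=J/\rho,\qquad J=\mathrm{Re}(\bar u\,Du),\qquad \rho=|u|^2 .
\end{equation}
We follow the system for $-T\le t\le T$, starting from $u=a(y)$ at
$t=-T$. The normalized envelope $a$ is of one of two kinds.

\medskip\noindent
\textbf{(P) Plane-wave packets.} Let $\zeta$ be a smooth function such
that $\Omega=\{\zeta>0\}$ is bounded, convex and contains the origin,
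with $\nabla\zeta\ne0$ on $\partial\Omega$. Let $g$ be smooth and
nondecreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. The
envelope is smooth and equals $g(\zeta)$ wherever $\zeta<\zeta_0$, for
some small $\zeta_0>0$. Deeper inside it is arbitrary, except that it
must not vanish on the whole axis. It may, for example, be constant
there. We set $R=1$ and fix any $T$ with
$\overline\Omega\subset\{|z|<T\}$.

\medskip\noindent
\textbf{(G) Gaussian packets.} Here
$a=\pi^{-3/4}(\det A)^{1/2}e^{-|Ay|^2/2}$, with $A$ a fixed positive
definite symmetric matrix. We set
\begin{equation}
\ell=\sqrt{2\ln(1/\eps)},\qquad R=\ell+\ell^{-1/2},\qquad
\zeta=R-|Ay|,\qquad \Omega=\{\zeta>0\},\qquad T=\Lambda R,
\end{equation}
with any fixed $\Lambda\ge2/|A\z|$. Again $a$ is a function $g(\zeta)$,
and we put $\zeta_0=1/2$. Outside $\Omega$ the envelope is very small:
\begin{equation}
|a|\le C\eps\ \text{ on }\Omega^c,\qquad
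\|a\|_{L^2(\Omega^c)}\le CR\,\eps\,e^{-\sqrt\ell}.
\label{tail}
\end{equation}

\medskip
In both cases we call $\partial\Omega$ the rim. All limits are for
$\eps\to0$. The symbol $O(\eps^{p-})$ means $O(\eps^{p-\gamma})$ for
every $\gamma>0$, so it absorbs powers of $R$ and $T$. Positive
constants $c,C$ may depend on $V$, on the envelope, on $T/R$, and on the
parameters $K,\kappa$ introduced below. They never depend on $\eps$.

The target samples the envelope along the axis, so it sees the profile
$\alpha(s)=a(s\z)$. It emits the spherical wave
\begin{equation}
B=\eps\,b\,e^{i(r-z)/\eps},\qquad b=\frac{f(\omega)\,\alpha(s)}{r},
\end{equation}
for which $\|B\|\le C\eps$ in $L^2$. The first lemma justifies this
familiar description with an error much smaller than $B$ itself.

\medskip\noindent
\textbf{Lemma 1.} \emph{Let $a_t=e^{i\eps(t+T)\Delta/2}a$, evaluated at
$y$. In $L^2(\mathbb R^3)$, uniformly for $|t|\le T$,}
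\begin{equation}
u=a_t+B+O(\eps^{3/2-}),\qquad Du=Da_t+qB+O(\eps^{3/2-}).
\label{wave}
\end{equation}

\noindent\emph{Proof.}
Let $H=-\frac12\eps^2\Delta+V_\eps-\frac12$. Then
$\tilde\psi=e^{iz/\eps}u$ solves $i\eps\partial_t\tilde\psi=H\tilde\psi$.
Compare it with the sum of
\[
\psi_0=e^{iz/\eps}a_t(y),\qquad \psi_1=\chi(x/\eps)\,\alpha(r-t).
\]
Both are smooth in $t$ with values in the Sobolev space $H^2$, since
$1/r$ is locally square integrable. Direct calculation gives
\begin{equation}
\begin{split}
\mathcal R:=(i\eps\partial_t-H)(\psi_0+\psi_1)
={}&V_\eps\,e^{iz/\eps}\,[\alpha(s)-a_t(y)]
+\tfrac12\eps^2\alpha''(s)\,\chi(x/\eps)\\
&+\eps\,\alpha'(s)\left[\left(\partial_{|\xi|}+|\xi|^{-1}-i\right)
\chi\right]_{\xi=x/\eps}.
\end{split}
\end{equation}
The first term is supported in $r\le C\eps$. There $\alpha(s)$ and
$a(y)$ are both within $C\eps$ of $\alpha(-t)$, and
$|a_t-a|\le C\eps T$. Its norm is therefore $O(\eps^{5/2-})$. The second
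term has norm $O(\eps^3)$, because $|\chi(x/\eps)|\le C\eps/r$. In the
third, the bracket is a square-integrable function of $\xi$ by Equation
\eqref{far}, so the norm is $O(\eps^{5/2})$. Time derivatives fall only
on $\alpha$ and $a_t$, and the same bounds hold for
$\partial_t\mathcal R$.

The error $W=\tilde\psi-\psi_0-\psi_1$ solves
$i\eps\partial_tW=HW-\mathcal R$ and equals $-\psi_1$ at $t=-T$. This
initial value is zero in case (P). In case (G), it and its image under
$H$ have norm $O(\eps^{4-})$, by the choice of $\Lambda$. Duhamel's
formula gives $\|W\|=O(\eps^{3/2-})$.

The function $\eps\partial_tW$ solves the same equation with source
$\eps\partial_t\mathcal R$ and initial value $O(\eps^{5/2-})$. Hence it,
and with it $HW$, has norm $O(\eps^{5/2-})$. Consequently
\[
\tfrac12\|DW\|^2\le|\langle W,HW\rangle|+C\|W\|^2=O(\eps^{3-}).
\]
Finally, the two remainders in Equation \eqref{far} are square
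integrable in $\xi$, and $\eps\chi(x/\eps)\alpha'(s)$ has norm
$O(\eps^2)$. So $\psi_1$ and $D\psi_1$ differ from $e^{iz/\eps}B$ and
$\omega e^{iz/\eps}B$ by $O(\eps^{3/2})$. Since
$Du=e^{-iz/\eps}(D-\z)\tilde\psi$, the lemma follows. $\square$

\medskip
The trajectories will be decided near the rim, where we need a suitable
measure of depth. Define
\begin{equation}
M(y)=\frac{R^2}{\eps^2}\,G(\zeta(y)),\qquad
G(\zeta)=\int_{-\infty}^{\zeta}g^2 .
\end{equation}
Up to a geometrical factor, $M$ is the probability per unit area lying
farther out than $y$, in units of $\eps^2/R^2$. Write $n=-\nabla\zeta$,
which is an outward normal but not necessarily a unit vector. Let $\by$
be the point where the half-line from the origin through $y$ meets the
rim. In the collar $0<\zeta<\zeta_0R$ we may use $(\by,M)$ as
coordinates, and
\begin{equation}
|a|^2\,dy=\eps^2 j\;dM\,d\mu(\by),\qquad
d\mu=\frac{dS}{R^2|n|},\qquad j=1+O(\zeta/R).
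\label{measure}
\end{equation}
Here $dS$ is area on the rim, and the total mass of $\mu$ does not
depend on $\eps$.

\medskip\noindent
\textbf{Lemma 2.} \emph{Fix $K>0$ and let $O_K=\{M\le K\}$. Outside
$\Omega$ we have $M\le M_0$, where $M_0\to0$, and on $O_K$ we have
$\zeta\le h$, where $h\to0$. On $O_K$, $a=O(\eps^{1-})$ and
$\nabla a=O(\eps^{1-})$, both pointwise and in $L^2$. In $L^2(O_K)$,
uniformly in time,}
\begin{equation}
u=a+B+O(\eps^{3/2-}),\qquad Du=qB+O(\eps^{3/2-}).
\label{outer}
\end{equation}

\noindent\emph{Proof.}
In case (P), $M_0=0$, and $h\to0$ because $G(\zeta)>0$ for $\zeta>0$.
Apply the Landau--Kolmogorov interpolation inequality on the half-line
$(-\infty,\zeta]$:
\[
\|g^{(k)}\|_\infty\le
C_N\|g\|_\infty^{1-k/N}\|g^{(N)}\|_\infty^{k/N}.
\]
Since $g$ is monotone, this gives
$|g'|+|g''|\le C_\gamma g^{1-\gamma}$ for $\zeta\le\zeta_0$ and every
$\gamma\in(0,1)$. Therefore
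$G\ge c\int g^{1+\gamma}g'=c'g^{2+\gamma}$. It follows that $a$,
$\nabla a$ and $\Delta a$ are $O(\eps^{1-})$ on $O_K$.

In case (G), for $|Ay|=\ell+O(1)$,
\begin{equation}
M=(1+o(1))\,\frac{\ell\det A}{2\pi^{3/2}\eps^2}\,e^{-|Ay|^2}.
\label{MG}
\end{equation}
This tends to zero at $|Ay|=R$ and to infinity at $|Ay|=\ell$. Hence
$M_0\to0$ and $O_K\subset\{|Ay|>\ell\}$, and the same bounds on $a$,
$\nabla a$ and $\Delta a$ follow.

In both cases, Taylor expansion in Fourier space gives
$a_t=a+\frac i2\eps(t+T)\Delta a+O(\eps^{2-})$ and
$Da_t=Da+O(\eps^{2-})$ in $L^2(\mathbb R^3)$. So $a_t-a$ and $Da_t$ are
$O(\eps^{2-})$ in $L^2(O_K)$, and Lemma 1 gives Equation \eqref{outer}.
$\square$

\medskip
We can now read off the scattering probability from the wave alone. The
intensity $|b|^2$ is carried along the rays $x=(s+t)\omega$, labelled by
$(\omega,s)$. At each time
\begin{equation}
|b|^2dx=d\nu:=|f(\omega)|^2|\alpha(s)|^2\,d\omega\,ds .
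\end{equation}
The total mass of $\nu$ is $\sigma I$, where $\sigma=\int|f|^2d\omega$
is the total cross section and $I=\int|\alpha|^2ds$. In the packet
frame, a ray starts at $s\z$ and moves with velocity $q$. Rays with
$s\z\notin\Omega$ have $\nu$-measure $o(1)$. Let $\mathcal E$ be the set
of rays that start in $\Omega$ and are outside it at time $T$.

We say that the particle is \emph{scattered} if it has left the packet,
and write $S=\{Y(T)\notin\Omega\}$ for this event. Equations
\eqref{tail} and \eqref{outer} give
\begin{equation}
\PP(S)=\eps^2\,[\nu(\mathcal E)+o(1)].
\label{PS}
\end{equation}
For large $T/R$ only nearly forward rays remain inside the packet, and
$\nu(\mathcal E)$ approaches the textbook value $\sigma I$.

\section{Particle Trajectories and the Critical Surface}

A typical particle simply keeps its place in the packet. Indeed,
Equation \eqref{equiv} and Lemma 1 give
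$\EE\int|\dot Y|\,dt\le\int\|Du\|\,dt=O(\eps^{1-})$. This bound is far
too weak to say anything about an event of probability $\eps^2$, and we
now identify the particles that behave differently.

Regarding all quantities as functions of $(y,t)$, define
\begin{equation}
w=R^2|b|^2\,n\cdot q,\qquad
F(\by,t)=\int_{-T}^{t}w_+(\by,t')\,dt' ,
\end{equation}
where $w_+=\max(w,0)$. Thus $F$ measures the scattered flux that has
passed out through the rim at $\by$ by time $t$. If $s\z\in\Omega$, then
convexity and Equation \eqref{geom} give
\begin{equation}
n\cdot q=n\cdot(\by-s\z)/r>0 .
\label{convex}
\end{equation}

A straight line leaves a convex body at most once, so an outgoing ray
can also be labelled by its exit point and exit time $(\by,t)$. The
space-time volume element is $r^2dr\,d\omega\,ds$. At the rim it also
equals $dS\,|d\zeta|\,dt/|n|$, and along a ray
$|d\zeta|=n\cdot q\,dr$. Comparing the two expressions gives
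\begin{equation}
w_+\,d\mu\,dt=d\nu .
\label{flux}
\end{equation}
The rays labelled in this way with $|t|\le T$ make up $\mathcal E$,
apart from a set of $\nu$-measure $o(1)$.

We shall show that the outgoing wave removes particles from the rim in
order of depth. Accordingly, define the layer
\begin{equation}
\mathcal C=\{\,y\text{ in the collar}:\ M(y)<F(\by,T)\,\}.
\end{equation}
Its inner boundary $M(y)=F(\by,T)$ is the \emph{critical surface}. For
$y\in\mathcal C$, let the turning time $\tau$ be the first solution of
\begin{equation}
F(\by,\tau)=M(y).
\label{turn}
\end{equation}
Let $(\omega_*,s_*)$ be the ray that leaves the rim at $(\by,\tau)$, and
let $X^0$ be the broken line
\begin{equation}
X^0(t)=
\begin{cases}
\by+t\z & \text{if } t\le\tau,\\
\by+\tau\z+(t-\tau)\,\omega_* & \text{if } t\ge\tau,
\end{cases}
\qquad \omega_*=\frac{\by+\tau\z}{|\by+\tau\z|}.
\end{equation}
These quantities will be evaluated at the particle's initial position
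$y_0=Y(-T)$.

\medskip\noindent
\textbf{Theorem 1.} \emph{In each of the cases (P) and (G), the
following hold as $\eps\to0$.}
\begin{enumerate}
\item[(a)] \emph{Outside an event of probability $o(\eps^2)$, the
particle is scattered if and only if $y_0\in\mathcal C$.}
\item[(b)] \emph{For every $\delta>0$,}
\[
\PP\Big(y_0\in\mathcal C,\ \sup_{|t|\le T}|X(t)-X^0(t)|>\delta\Big)
=o(\eps^2).
\]
\item[(c)] \emph{Uniformly over measurable sets $\mathcal A$ of rays,}
\[
\PP\big(y_0\in\mathcal C,\ (\omega_*,s_*)\in\mathcal A\big)
=\eps^2\,[\nu(\mathcal A\cap\mathcal E)+o(1)].
\]
\end{enumerate}

Parts (a) and (b) say which particles are scattered and how they move.
Part (c) recovers the differential cross section by counting initial
positions. For the proof we first examine the motion in each region,
then follow a single trajectory across the rim, and finally count.

\medskip\noindent\emph{Setting aside the axis.}
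Call a ray $\kappa$-regular if it leaves $\Omega$ at a point
$(\by,\tau)$ with
\begin{equation}
|\by_\perp|\ge2\kappa R,\qquad \tau\le T-\kappa,\qquad
w(\by,\tau)\ge\kappa .
\label{regular}
\end{equation}
Call $y\in\mathcal C$ $\kappa$-regular if its ray is. Few rays fail
these conditions:
\begin{equation}
\lim_{\kappa\to0}\ \limsup_{\eps\to0}\
\nu\{\text{rays in $\mathcal E$ that are not $\kappa$-regular}\}=0 .
\label{few}
\end{equation}
In case (P) the rays and $w$ do not depend on $\eps$. By Equation
\eqref{convex}, $\nu$-almost every ray in $\mathcal E$ is
$\kappa$-regular for some $\kappa$, which proves the claim. In case (G),
a fixed ray with $q\neq0$ has
\begin{equation}
\by/R\to q/|Aq|,\qquad \tau/R\to1/|Aq|,\qquad
w(\by,\tau)\to|f(\omega)\alpha(s)|^2|Aq|^3 .
\label{raylimit}
\end{equation}
If $|Aq|<1/\Lambda$, the ray is eventually not in $\mathcal E$. Almost
every other ray is eventually $\kappa$-regular for some $\kappa$.
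Dominated convergence gives Equation \eqref{few}.

Now fix $\kappa$. Choose $\delta_0\le\kappa$ small enough that
$a=g(\zeta)$ within distance $\delta_0$ of the rim. Let $U$ be the set
of $y$ within that distance and with $|y_\perp|\ge\kappa R$. On $U$ we
have $\kappa R\le r\le CR$ and $|q|\ge|y_\perp|/r\ge c$. Hence $b$, $q$,
$n$, $R^2|b|^2$, $w$ and their first derivatives are bounded there.

At fixed $y\in U$, Equation \eqref{geom} gives
$\partial_ts=-|q|^2/2\le-c$. Using $s$ as the integration variable, and
the rapid decay of $\alpha$ and $\alpha'$, we obtain
\begin{equation}
\int|b|\,dt\le\frac CR,\qquad \int|b|^2dt\le\frac C{R^2},\qquad
\int\sup_{|y-\by|\le\delta_0}|\nabla_yw|\,dt\le C ,
\label{pulse}
\end{equation}
the last for $|\by_\perp|\ge2\kappa R$. In particular we can choose $K$
so that $F(\by,T)\le K-1$ at all such rim points. Put $Z=U\cap O_K$.

\medskip\noindent
\textbf{Lemma 3.} \emph{There are numbers $\eta\to0$ such that, outside
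an event of probability $o(\eps^2)$, the following hold. First,}
\begin{equation}
\int_{-T}^T\Big(\ind_{Y\notin\Omega}\,|\dot Y-q|
+\ind_{Y\in Z\cap\Omega}\,|\dot Y|\Big)dt\le\eta .
\label{twovel}
\end{equation}
\emph{Second, for every $t$ such that $Y$ stays in $Z$ during $[-T,t]$,}
\begin{equation}
\left|M(Y(t))-M(y_0)+\int_{-T}^{t}w(Y,t')\,\ind_{Y\in\Omega}\,dt'\right|
\le\eta .
\label{depth}
\end{equation}

\noindent\emph{Proof.}
We use the following form of Markov's inequality. If a nonnegative
random variable has mean at most $\eps^2\eta^2$, with $\eta\to0$, then
it exceeds $\eta$ with probability $o(\eps^2)$. So it suffices to show
that each error has mean $o(\eps^2)$.

Outside $\Omega$, we have $J-\rho q=\mathrm{Re}[\bar u(D-q)u]$. By Lemma
2, $\|u\|\le C\eps$ and $(D-q)u=-qa+O(\eps^{3/2-})$ in $L^2(\Omega^c)$.
Equations \eqref{equiv} and \eqref{tail} then bound the mean of the
first term in Equation \eqref{twovel} by
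\[
CT\eps\left(\|a\|_{L^2(\Omega^c)}+O(\eps^{3/2-})\right)=o(\eps^2).
\]

Next consider the overlap region $Z$, where $a$ is real. Put
$p=a\,\mathrm{Re}B$. By Lemma 2 and the Cauchy--Schwarz inequality,
$\rho$ and $J$ differ by $O(\eps^{5/2-})$ in $L^1(Z)$ from
\begin{equation}
\rho_0=a^2+2p+|B|^2,\qquad J_0=q\,(p+|B|^2).
\label{twowave}
\end{equation}
The set $Z\cap\Omega$ has volume at most $CR^2h$, and
$\int_{Z\cap\Omega}a^2\le C\eps^2$ by Equation \eqref{measure}. So
$\int_{Z\cap\Omega}a\le C\eps R\sqrt h$. Equation \eqref{pulse} now
bounds the mean of the second term in Equation \eqref{twovel} by
\[
\iint_{Z\cap\Omega}2\left(\eps a|b|+\eps^2|b|^2\right)+O(\eps^{5/2-})
\le C\eps^2(\sqrt h+h)+O(\eps^{5/2-})=o(\eps^2).
\]
This proves Equation \eqref{twovel}.

The depth $M$ oscillates as fringes pass over the particle. As in the
usual method of averaging, we remove the oscillation by adding a small
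correction. On $Z$ define
\begin{equation}
N=G(\zeta)-2\eps\,\frac{n\cdot q}{|q|^2}\,a\,\mathrm{Im}B .
\end{equation}
Along a trajectory, the phase $(r-z)/\eps$ of $B$ changes at the rate
\[
q\cdot\dot X/\eps=\left(q\cdot\dot Y-\tfrac12|q|^2\right)/\eps .
\]
The coefficient of this phase factor in $N$ has first derivatives
$O(\eps^{3-})$, by Lemma 2. Therefore
\begin{equation}
\rho\dot N=-a^2\,n\cdot J
-2\,\frac{n\cdot q}{|q|^2}\,p\left(q\cdot J-\tfrac12|q|^2\rho\right)
+O(\eps^{3-})\,(\rho+|J|).
\label{Ndot}
\end{equation}
Now replace $\rho,J$ by $\rho_0,J_0$ in the first two terms. Since
$q\cdot J_0-\frac12|q|^2\rho_0=\frac12|q|^2(|B|^2-a^2)$, they become
\begin{equation}
-(n\cdot q)\left[a^2(p+|B|^2)+p\,(|B|^2-a^2)\right]
=-(n\cdot q)\,|B|^2(a^2+p)
=-|B|^2\,n\cdot(\rho_0q-J_0).
\end{equation}
No step divides by $\rho_0$, so nodes and vortices cause no difficulty.

Restore $\rho,J$ in the last expression. In both replacements the
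coefficients are $O(\eps^{2-})$ pointwise, so the cost is
$O(\eps^{9/2-})$ in $L^1(Z)$. The last term of Equation \eqref{Ndot} is
$O(\eps^{5-})$ in $L^1(Z)$. By Equation \eqref{equiv}, we conclude that
\begin{equation}
\frac{d}{dt}\frac{R^2N}{\eps^2}=-R^2|b|^2\,n\cdot(q-\dot Y)+\mathrm{err},
\qquad
\EE\int\ind_{Y\in Z}\,|\mathrm{err}|\,dt=O(\eps^{5/2-}).
\label{conservation}
\end{equation}
On $Z$ we have $R^2N/\eps^2=M+O(\eps^{1-})$. By Equation \eqref{twovel},
we may replace $q-\dot Y$ by $q\,\ind_{Y\in\Omega}$ at a cost $C\eta$ in
the time integral. Integrating Equation \eqref{conservation}, and
enlarging $\eta$, gives Equation \eqref{depth}. $\square$

\medskip\noindent\emph{Following one trajectory.}
Let $y_0$ be $\kappa$-regular, and suppose the trajectory satisfies
Equations \eqref{twovel} and \eqref{depth}. Fix a small $\delta>0$ and
then let $\eps\to0$. Constants will not depend on $\delta$, and all
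estimates are uniform over such trajectories. We show that $S$ occurs
and that $|X-X^0|\le C\delta$ throughout.

Write $m=M(y_0)\le K-1$ and $n_*=n(\by)$. By Lemma 2,
$y_0=\by+o(1)$. By Equation \eqref{regular} and the bounds on $U$, there
are $\delta_1\le\delta_0$ and $c_1>0$, depending only on $\kappa$, such
that
\begin{equation}
w(y,t)\ge\kappa/2\quad\text{and}\quad n_*\cdot q(y,t)\ge c_1
\qquad\text{for } |y-\by|\le\delta_1,\ |t-\tau|\le\delta_1 .
\label{window}
\end{equation}
This window lies inside $[-T,T]$, because $w(\by,-T)=o(1)$ and
$\tau\le T-\kappa$.

Let $t_1$ be the first time at which $|Y-\by|=\delta$ or $M(Y)=K$, with
$t_1=T$ if there is none. For $t\le t_1$ the particle is in $Z$, and
\begin{align}
Y(t)&=\by+\int_{-T}^tq\,\ind_{Y\notin\Omega}\,dt'+o(1),\label{Yt}\\
M(Y(t))&=m-\int_{-T}^tw_+(\by,t')\,\ind_{Y\in\Omega}\,dt'+O(\delta).
\label{Mt}
\end{align}
In the second line we used Equation \eqref{pulse} to replace $Y$ by
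$\by$. We also used that $w(\by,t)<0$ requires $s\z\notin\Omega$, where
$|\alpha|\le C\eps$. Equation \eqref{Mt} shows that $M(Y)$ stays below
$K$.

First, the particle does not leave early. Equations \eqref{turn},
\eqref{window} and \eqref{Mt} give
\[
M(Y(t))\ge\tfrac\kappa2\min(\tau-t,\delta_1)-C\delta
\qquad\text{for } t\le\min(t_1,\tau).
\]
So for a suitable $C_1$ and $t_-=\tau-C_1\delta$, we have
$M(Y(t))\ge\delta>M_0$ up to time $\min(t_1,t_-)$. The particle is
therefore in $\Omega$ up to that time, and Equation \eqref{Yt} gives
$Y=\by+o(1)$. It follows that $t_1>t_-$, and then from Equation
\eqref{Mt} that $M(Y(t_-))\le C\delta$.

Second, it does not leave late. Let $\lambda_{\rm in}$ and
$\lambda_{\rm out}$ be the times spent inside and outside $\Omega$
between $t_-$ and $\min(t_1,\tau+\delta_1)$. Since $M\ge0$, Equations
\eqref{window} and \eqref{Mt} give $\lambda_{\rm in}\le C\delta$. Since
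$|Y-\by|\le\delta$, Equations \eqref{window} and \eqref{Yt} give
$\lambda_{\rm out}\le C\delta$. For small $\delta$ we conclude that
$t_1\le\tau+C\delta<T$, so that $|Y(t_1)-\by|=\delta$. As $|q|\le2$,
this requires $\lambda_{\rm out}\ge\delta/2-o(1)$. Hence
\begin{equation}
n_*\cdot(Y(t_1)-\by)\ge c_1\delta/3 .
\label{beyond}
\end{equation}
The particle is now beyond the tangent plane to the rim at $\by$.

Third, it does not return. Put $\omega_1=X(t_1)/|X(t_1)|$ and
$X_1(t)=X(t_1)+(t-t_1)\omega_1$. This line solves
$\dot X_1=X_1/|X_1|$, and $|X_1|\ge\kappa R$. As long as the particle
stays outside $\Omega$, Equation \eqref{twovel} gives
\[
|X-X_1|(t)\le\eta+\frac2{\kappa R}\int_{t_1}^t|X-X_1|\,dt' .
\]
Since $T\le CR$, Gronwall's inequality yields $|X-X_1|\le C\eta$. By
Equations \eqref{window} and \eqref{beyond}, the point $X_1(t)-t\z$
stays at least $c\delta$ beyond the tangent plane. Convexity then keeps
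the particle outside $\Omega$ until time $T$, so $S$ occurs.

Finally, $|X(t_1)-X^0(\tau)|\le C\delta$, so that
$|\omega_1-\omega_*|\le C\delta/R$. Together with the estimates before
$t_1$, this gives $|X-X^0|\le C\delta$ on all of $[-T,T]$.

\medskip\noindent\emph{Counting.}
At fixed $\by$, Equation \eqref{turn} gives $dM=w_+\,d\tau$. Equations
\eqref{measure} and \eqref{flux} therefore turn the initial distribution
on $\mathcal C$ into
\begin{equation}
|a|^2\,dy=\eps^2j\;d\nu(\omega_*,s_*).
\label{count}
\end{equation}
On $\kappa$-regular points $M\le K$, so $j=1+o(1)$. Every
$\kappa$-regular ray is obtained from a point of $\mathcal C$, except
those that would need $M\le M_0$. These have measure at most
$M_0\,\mu(\partial\Omega)=o(1)$. On the remaining points $j\le C$, and
Equation \eqref{few} shows that their contribution is negligible when we
let $\eps\to0$ and then $\kappa\to0$. This proves (c).

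The same order of limits, applied to the trajectory argument, proves
(b). It also shows that
$\PP(y_0\in\mathcal C,\text{ not }S)=o(\eps^2)$. But by (c) and Equation
\eqref{PS}, the events $\{y_0\in\mathcal C\}$ and $S$ have the same
probability up to $o(\eps^2)$. Hence
$\PP(S,\ y_0\notin\mathcal C)=o(\eps^2)$ as well. This proves (a) and
completes the proof of Theorem 1. $\square$

\medskip
For a plane-wave packet, Equation \eqref{turn} can be written directly
in terms of the scattering angle. Let the rim point have cylindrical
coordinates $(\varrho,\varphi,\bar z)$. As it passes the target, its
polar angle $\theta$ decreases, with $r=\varrho/\sin\theta$,
$t=\varrho\cot\theta-\bar z$ and $s=\bar z+\varrho\tan(\theta/2)$. The
particle leaves with the azimuth $\varphi$ and the angle $\theta_*$
determined by
\begin{equation}
M(y_0)=\frac1\varrho\int_{\theta_*}^{\pi}|f(\theta,\varphi)|^2\,
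\left|\alpha\!\left(\bar z+\varrho\tan\tfrac\theta2\right)\right|^2
\,n\cdot q\;d\theta .
\label{deflection}
\end{equation}
This is the pilot-wave deflection function. At each rim point, deeper
particles leave later and through smaller angles. Setting $\theta_*=0$
gives the limit of the critical surface for large $T$.

Two further consequences hold for both kinds of packet. First, for a
$\kappa$-regular point $|X^0(t)|\ge2\kappa R$ at all times. So for any
radius $r_\eps=o(R)$,
\begin{equation}
\PP\Big(S,\ \min_{|t|\le T}|X(t)|\le r_\eps\Big)=o(\eps^2).
\end{equation}
Asymptotically, none of the scattered particles enters the range of the
potential, or even comes within a vanishing fraction of the packet size
from it.

Second, the critical surface is different from the separator $|a|=|B|$.
A point at rest in $U\cap\Omega$ can meet the separator only if
$a\le C\eps/R$ there. Such points fill a volume $o(R^2)$, so their total
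probability is $o(\eps^2)$. If particles moved rigidly with the packet
until the separator reached them, these would supply a vanishing
fraction of the cross section. The scattered particles are instead
brought out to the separator by the slow drift in Equation
\eqref{depth}. This drift is the three-dimensional counterpart of the
slowing in the overlap region found in Ref.~\cite{norsen}.

\section{Scattering of a Gaussian Packet}

For a Gaussian packet the scattered wave is a shell of thickness of
order one, while the rim lies at a distance of order $\ell\to\infty$.
Each rim point thus meets the shell in essentially one direction, and
Theorem 1 simplifies considerably.

For $y\ne0$, write $\hat y=y/|y|$. Let $\omega_y$ be the mirror image of
the incident direction in the plane normal to $y$:
\begin{equation}
\omega_y=\z-2(\z\cdot\hat y)\,\hat y,\qquad q_y=\omega_y-\z .
\end{equation}
Define also
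\begin{equation}
\Gamma(\omega)=\frac{4\sqrt\pi\,|f(\omega)|^2\,|Aq|^3}{|A\z|\,|q|^2}.
\end{equation}

\medskip\noindent
\textbf{Theorem 2.} \emph{In case (G), outside an event of probability
$o(\eps^2)$, the particle is scattered if and only if $y=y_0$ satisfies}
\begin{equation}
\hat y\cdot\z<0,\qquad |Aq_y|>1/\Lambda,\qquad
|Ay|^2>\ell^2+\ln\ell-\ln\Gamma(\omega_y).
\label{criterion}
\end{equation}
\emph{Conditionally on $S$, in probability,}
\begin{equation}
|Ay_0|-\ell\to0,\qquad \frac{X(T)}{|X(T)|}-\omega_{y_0}\to0 .
\label{mirror}
\end{equation}

The first condition places the particle in the rear half of the packet.
The second says that there is time for it to turn before $T$, and it
excludes only a narrow forward cone when $\Lambda$ is large. The third
gives the critical surface.

\medskip\noindent\emph{Proof.}
Fix a direction $\hat y$ off the axis, so that
$\by=R\hat y/|A\hat y|$. In the integral defining $F(\by,T)$, change
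variables from $t$ to $s$:
\begin{equation}
F(\by,T)=\int_{s(T)}^{s(-T)}|f(\omega)|^2|\alpha(s)|^2\,
\frac{R^2}{r^2}\,(n\cdot q)_+\,\frac{2\,ds}{|q|^2}.
\end{equation}
The upper limit is at least $T$. The lower limit is
$R\,(|\by/R+\Lambda\z|-\Lambda)$. It tends to $-\infty$ if the first two
conditions in Equation \eqref{criterion} hold. It tends to $+\infty$ for
almost every other direction.

In the former case, for bounded $s$, Equation \eqref{geom} gives
$q/|q|=\hat y+O(1/R)$. Since $\z+q$ is a unit vector, this forces
\begin{equation}
q=q_y+O(1/R).
\label{qy}
\end{equation}
Moreover $R/r\to|Aq_y|$ and $n\cdot q\to|Aq_y|$. The integrand is at
most $C|\alpha(s)|^2$, so by dominated convergence
\begin{equation}
F(\by,T)\to F_\infty=\frac{2I\,|f(\omega_y)|^2|Aq_y|^3}{|q_y|^2},
\qquad I=\frac{\det A}{\pi|A\z|}.
\end{equation}
In the latter case $F(\by,T)\to F_\infty:=0$.

The function $\Gamma$ is bounded, so the third condition in Equation
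\eqref{criterion} implies $|Ay|>\ell$ for small $\eps$. In the layer
$\ell<|Ay|<R$, Equation \eqref{MG} shows that the three conditions
together read $M<(1+o(1))F_\infty$.

We compare this set with $\mathcal C$ using Equation \eqref{measure}.
Where $|\by_\perp|\ge2\kappa R$, the two differ in probability by
$o(\eps^2)$, by bounded convergence. Nearer the axis, both have
probability at most $\eps^2$ times a quantity whose upper limit vanishes
with $\kappa$. For $\mathcal C$ this follows from Equations \eqref{few}
and \eqref{count}, and for the other set from the boundedness of
$F_\infty$. Initial positions outside $\Omega$ have probability
$o(\eps^2)$ by Equation \eqref{tail}. The criterion now follows from
Theorem 1(a).

By Equation \eqref{raylimit},
$\nu(\mathcal E)\to I\int_{|Aq|>1/\Lambda}|f|^2d\omega$. This is
positive because $f$ is analytic and not identically zero. So errors of
probability $o(\eps^2)$ remain negligible after conditioning on $S$. A
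$\kappa$-regular point has $\ell<|Ay_0|<R$. It also has bounded $s_*$,
since $w(\by,\tau)\ge\kappa$, and Equation \eqref{qy} then gives
$\omega_*=\omega_{y_0}+O(1/R)$. Theorem 1(b) completes the proof of
Equation \eqref{mirror}. $\square$

\medskip
Thus a scattered particle starts out displaced from the center of the
packet in the direction of the momentum that it will later receive.

For a spherical packet, $a\propto e^{-|y|^2/2L^2}$ in ordinary units,
the results take a simple form. Here $|q|=2\sin(\theta/2)$ and
$|\hat y_\perp|=\cos(\theta/2)$. The impact parameter of a particle
scattered through the angle $\theta$ is therefore
\begin{equation}
|y_\perp|=L\sqrt{2\ln(k_0L)}\;\left[\cos\tfrac\theta2+o(1)\right].
\label{hardsphere}
\end{equation}
This is the classical relation for a hard sphere of radius $L\ell$. It
contains no trace of the potential. The potential enters only through
the critical surface, which in the direction leading to $\omega$ lies at
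\begin{equation}
|y|^2=L^2\,\ln\frac{L^2\,\ell}
{8\sqrt\pi\,\sin(\theta/2)\;d\sigma/d\omega},
\end{equation}
where $d\sigma/d\omega$ is the differential cross section. A larger
cross section moves this surface slightly inward, and so increases the
probability lying beyond it in exactly the required proportion. To
leading order, the potential decides whether a given particle is
scattered, while the particle's starting position alone decides its
direction.

\section{Discussion}

We have extended the plane-wave packet analysis of Ref.~\cite{norsen}
from two one-dimensional barriers to an arbitrary smooth localized
target in three dimensions, and have proved the result for the exact
dynamics. The critical trajectory becomes a critical surface. The
averaged drift through the overlap region becomes the conservation law
in Equation \eqref{conservation}. The count of initial positions, which
in one dimension gives the reflection probability, now gives the whole
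differential cross section.

In one dimension, the reflected particles of a long packet come from its
rear and turn around before reaching the barrier. In three dimensions
the scattered particles come from the rim and likewise turn without
touching the target. The target acts on the wave near the axis, and the
wave then removes particles from the edge of the packet. Equation
\eqref{deflection} agrees with the finding of Ref.~\cite{dec}, for an
infinitely long beam, that particles farther out are deflected more.
Equation \eqref{hardsphere} shows that this trend is reversed when one
compares different parts of the rim of a spherical Gaussian.

The theorems have definite limits. The potential and the energy are
fixed while the packet grows, so they do not describe narrow packets
that follow classical orbits. The edge of the packet is smooth on the
scale of the packet. The time interval is an arbitrary but fixed
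multiple of the passage time, and we have not treated the much later
times at which the packet spreads. We give no rate for the $o(1)$ terms.
In the Gaussian case the estimates involve inverse powers of $\ell$, so
the limiting laws should be expected to set in slowly.

None of these results changes any prediction for detectors, which
equivariance fixes to be the usual ones. They do correct a tempting
reading of the theory. Because it has trajectories, one might picture
the cross section as a small area that the scattered particles have hit.
For a wide packet, the pilot-wave theory gives the same number as that
picture, but almost none of the particles that it counts has been near
the target.

\end{document}
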